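\documentclass{amsart}

\usepackage{amsthm, amssymb, amsmath}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand*{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand*{\one}{\mathbf{1}}
\newcommand*{\rS}{\mathsf{S}}
\newcommand*{\rM}{\mathsf{M}}
\newcommand*{\rD}{\mathsf{D}}
\newcommand*{\rB}{\mathsf{B}}
\newcommand*{\rQ}{\mathsf{Q}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Equivalence of single-entry and multiple-entry reinforcement processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entries that arrive together can join the blocks of a reinforced partition one at a time, independently, or without repetition. For affine weights, the first rule has a P\'olya urn representation. The second is the multiple-entry process of Alves, Ribeiro and Valesin, and the third gives the simple Barab\'asi--Albert graph. We determine when these rules have the same almost sure behavior. For graphs with any increasing Lipschitz attachment function, the degree sequences of the first two rules, observed at times $t_1<t_2<\cdots$, have equivalent laws if $\sum_k 1/t_k<\infty$ and singular laws otherwise. The complete histories become equivalent once $O(\log n)$ pairs of entries are exchanged in the first $n$ steps. The third rule undergoes a phase transition: a similar coupling exists if the degree exponent exceeds $5/2$, and otherwise the laws are singular along every sequence of times. Theorems can therefore be carried from one rule to another. As applications, we show that the limits of the multiple-entry process have joint densities, that its leader wins by a margin of the order of its own size, and that the simple Barab\'asi--Albert graph has diameter $(1+o(1))\log n/\log\log n$.
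\end{abstract}

\maketitle

\section{Introduction}

In a reinforced random process, every choice makes the same choice more likely in the future. P\'olya's urn is the basic example. Chinese restaurant processes, balls and bins with feedback and preferential attachment graphs are among its descendants; see \cite{Pem}. The most effective tools for these models require the weights to be updated after every single choice. For affine weights this gives a representation by independent Beta variables, and for general weights an embedding into independent birth processes.

Many natural models make several choices at once. In the graph of Barab\'asi and Albert \cite{BA}, each new vertex picks $m$ neighbors. Bollob\'as and Riordan \cite{BR} observed that the original description does not determine a model, and they settled on a version in which the $m$ choices are made one at a time. Since then, theorems have been proved version by version, in the belief that the version is unimportant. Alves, Ribeiro and Valesin \cite{ARV} treated simultaneous choices in a general model of random partitions. They obtained convergence, fluctuations and leadership by separate martingale arguments, and noted that they could not exclude atoms in their limits.

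The belief is not obviously correct, because reinforcement amplifies discrepancies. If two versions with affine weights are run side by side and disagree once, they go on to disagree at polynomially many later choices. In this paper we find out how far the belief holds, by comparing the laws of the entire processes.

\subsection{Definition of the Model}\label{sec:model}

Fix $R\in\mathbb N$, an initial time $t_0\ge1$ and a non-empty finite family of blocks with positive integer sizes. At each step $s>t_0$, first $m_s\in\{0,\dots,R\}$ entries join blocks present at time $s-1$, each increasing the size of its block by one. Then at most $R$ new blocks are created, with sizes in $\{1,\dots,R\}$. The numbers $m_s$ and the sizes of the new blocks are deterministic, and form the \emph{schedule}. Blocks are labeled in order of creation. At time $t$ there are $N_t$ blocks, with sizes $d_t=(d_t^{(v)})_{v\le N_t}$.

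A \emph{slot} is a pair $i=(s,j)$ with $1\le j\le m_s$, and slots are ordered lexicographically. We write $Y_i$ for the label chosen at slot $i$, and call $Y=(Y_i)$ the \emph{history}. Let $f$ be a function of the size, the \emph{attachment function}. At slot $(s,j)$, let $\ell_v$ be the number of earlier slots of step $s$ that chose $v$. Block $v\le N_{s-1}$ is chosen with probability proportional to
\begin{itemize}
\item $f(d_{s-1}^{(v)}+\ell_v)$ under the \emph{single-entry} rule $\rS$;
\item $f(d_{s-1}^{(v)})$ under the \emph{multiple-entry} rule $\rM$;
\item $f(d_{s-1}^{(v)})\one\{\ell_v=0\}$ under the \emph{distinct-entry} rule $\rD$.
\end{itemize}
The same letters denote the laws of the history. Two examples will be used.

\smallskip
\noindent\emph{The process of \cite{ARV}.} Here $f(d)=d$, and at time $t_0=1$ there is one block of size $R$. The numbers $m_s$ are independent with laws $g_s$, and step $s$ creates $R-m_s$ singletons. Given $(m_s)$, the process follows rule $\rM$.

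\smallskip
\noindent\emph{The graph schedule.} Fix $m\ge2$ and a multigraph $G_{t_0}$ on $\{1,\dots,t_0\}$ without isolated vertices, with $t_0\ge m$. At step $s$, vertex $s$ is joined to $Y_{(s,1)},\dots,Y_{(s,m)}$, which gives $G_s$. Blocks are vertices and sizes are degrees. When $f(d)=d+\delta$ with $\delta>-m$, we put
\[
\beta=\frac{m}{2m+\delta},\qquad \tau=1+\frac1\beta=3+\frac\delta m ;
\]
$\tau$ is the exponent of the limiting degree distribution. We consider $\rD$ only for the graph schedule. It creates no multiple edges, and with $f(d)=d$ it is the Barab\'asi--Albert graph as usually simulated.

\subsection{Main results}

\noindent\textbf{Assumptions.} Throughout the paper,
\begin{equation}\tag{A.1}\label{A1}
f \text{ is non-decreasing, has bounded increments, and is positive on the sizes that occur,}
\end{equation}
and there is $c>0$ such that, whatever the history,
\begin{equation}\tag{A.2}\label{A2}
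\sum_{v\le N_t}f(d_t^{(v)})\ge ct\qquad\text{for all }t\ge t_0 .
\end{equation}
Condition \eqref{A2} is automatic in both examples.

Our first result says how often the process must be observed for $\rS$ and $\rM$ to be told apart with certainty. Two laws are \emph{equivalent} if they have the same null sets.

\begin{theorem}[Equivalence and singularity]\label{thm:dich}
Let $t_0<t_1<\cdots$ be integers.
\begin{enumerate}
\item If $\sum_k N_{t_k}/t_k^2<\infty$, the laws of $(d_{t_k})_{k\ge0}$ under $\rS$ and $\rM$ are equivalent.
\item Suppose that, for some $c>0$ and whatever the history,
\begin{equation}\label{eq:strict}
\sum_{v\le N_t}\big(f(d_t^{(v)}+1)-f(d_t^{(v)})\big)\ge cN_t\qquad\text{for all }t\ge t_0.
\end{equation}
Let $\theta_k$ be the average of $\binom{m_s}{2}$ over $t_k<s\le t_{k+1}$. If $\sum_k\theta_k^2N_{t_k}/t_k^2=\infty$, the two laws are mutually singular.
\end{enumerate}
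\end{theorem}

For the graph schedule, \eqref{eq:strict} holds whenever $f$ is strictly increasing, because at least half of the vertices have bounded degree. The degree sequences are then \emph{equivalent if $\sum_k1/t_k<\infty$ and singular otherwise}. For the process of \cite{ARV} the criterion is also exact; see Remark~\ref{rem:random}.

In particular, the complete graph histories under $\rS$ and $\rM$ are singular. The next theorem shows that very few changes remove the singularity. Given $a\in(0,1/3)$, put
\begin{equation}\label{eq:windows}
t_{k+1}=t_k+\lfloor t_k^a\rfloor
\end{equation}
and call the intervals $(t_k,t_{k+1}]$ \emph{windows}. A \emph{switching} exchanges the labels at two slots of one window. In a graph it replaces two edges $\{s,v\},\{s',u\}$ by $\{s,u\},\{s',v\}$.

\begin{theorem}[Coupling by switchings]\label{thm:switch}
There is a pair of random histories $(Y,\hat Y)$ with the following properties.
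\begin{enumerate}
\item The law of $\hat Y$ is $\rM$, and the law of $Y$ is equivalent to $\rS$.
\item $\hat Y$ is obtained from $Y$ by at most one switching in each window.
\item The number $K_n$ of switchings in windows starting before time $n$ is $O_\P(\log n)$. With high probability, there is none in the window containing step $n$.
\end{enumerate}
\end{theorem}

Thus corresponding blocks of the two processes never differ in size by more than one. For the distinct-entry rule, the answer depends on the strength of the reinforcement.

\begin{theorem}[Phase transition for distinct entries]\label{thm:distinct}
Consider the graph schedule.
\begin{enumerate}
\item Suppose that $f(d)=d+\delta$ with $\tau>5/2$, or that $f(d)=o(d)$, in which case put $\beta=0$. Let $\max(0,2\beta-1)<a<1/3$. Then Theorem~\ref{thm:switch} holds with $\rD$ in place of $\rM$, except that the law of $Y$ is only asserted to be absolutely continuous with respect to $\rS$, and that $K_n=O_\P(\kappa_n)$, where
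\[
\kappa_n=\log n\ \ (\beta<\tfrac12),\qquad \kappa_n=\log^2n\ \ (\beta=\tfrac12),\qquad \kappa_n=n^{2\beta-1}\ \ (\beta>\tfrac12).
\]
\item Suppose that $f(d)=d+\delta$ with $\tau\le5/2$. Then for every increasing sequence $(t_k)$, the laws of $(d^{(1)}_{t_k})_k$ under $\rD$ and $\rS$ are mutually singular.
\end{enumerate}
\end{theorem}

We give two applications. The first concerns the process of \cite{ARV}, under the hypotheses of that paper: $\sum_s(1-g_s(R))=\infty$, and $\sum_s s^{-1}\|g_s-g_\infty\|_1<\infty$ for a law $g_\infty$ with mean $\beta R>0$. It is proved there that, almost surely, $d_t^{(v)}/t^\beta\to\xi^{(v)}\in(0,\infty)$ for every $v$, and that the lead of one block $I$ over all the others tends to infinity. Let $b_v$ be the total size of blocks $1,\dots,v-1$ when block $v$ is created. It is determined by the schedule.

\begin{theorem}[Law of the limits]\label{thm:limits}
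Given the schedule, the law of the infinite sequence
\[
\psi_v=\frac{\xi^{(v)}}{\xi^{(1)}+\dots+\xi^{(v)}},\qquad v\ge2,
\]
is equivalent to $\bigotimes_{v\ge2}\mathrm{Beta}(1,b_v)$. For every $k$, the vector $(\xi^{(1)},\dots,\xi^{(k)})$ has a density. Almost surely, $t^{-\beta}(d_t^{(I)}-\max_{v\ne I}d_t^{(v)})$ converges to a strictly positive limit.
\end{theorem}

The second carries the theorem of Bollob\'as and Riordan to the versions with simultaneous choices.

\begin{theorem}[Diameter of the Barab\'asi--Albert graph]\label{thm:diam}
Consider the graph schedule with $f(d)=d$ and $G_{t_0}$ connected. Under both $\rM$ and $\rD$,
\[
\frac{\log\log n}{\log n}\,\diam(G_n)\longrightarrow1\qquad\text{in probability.}
\]
\end{theorem}

\subsection{Discussion of the results and related work}

\subsubsection*{\textbf{Universality}}
The closest earlier work is that of Berger, Borgs, Chayes and Saberi \cite{BBCS}. For affine $f$, they give the urn representation of $\rS$. By a step-by-step coupling they show that $\rS$, $\rM$ and a variant of $\rD$ have the same local limit. Garavaglia, Hazra, van der Hofstad and Ray \cite{GHHR} extend the local limit to further versions. These results describe the neighborhood of a typical vertex, and are insensitive to any $o(n)$ edges. We know of no earlier result on equivalence or singularity of the laws.

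Theorems~\ref{thm:switch} and~\ref{thm:distinct}(1) give a transfer principle at a much finer scale. Any property of the labeled degree sequence $d_n$ that holds with high probability under $\rS$ does so under $\rM$ and $\rD$. Next, let $F$ be a graph parameter that changes by at most one when an edge is added. With high probability, its values on the two coupled graphs differ by at most $4K_n$. So tightness of $(F(G_n)-x_n)/\sigma_n$ passes from $\rS$ to the other rules as soon as $K_n/\sigma_n\to0$ in probability. The same goes for convergence in distribution, if it is mixing in the sense of R\'enyi. The proof of Theorem~\ref{thm:diam} shows how to treat a parameter that is not Lipschitz.

\subsubsection*{\textbf{Urn models and Chinese restaurants}}
If $\sum_tN_t/t^2<\infty$, Theorem~\ref{thm:dich} applies with every time observed. This covers urns with finitely many colors, and the regime $\beta=1$ of \cite{ARV} whenever $N_t=O(t^{1-\varepsilon})$. For a two-color urn with multiple draws, absolute continuity of the limiting proportion was proved by Chen and Wei \cite{CW}. The single-entry counterpart of \cite{ARV} is a restaurant whose tables open at prescribed times, and its Beta representation is due to Bloem-Reddy and Orbanz \cite{BO}.

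\subsubsection*{\textbf{Random graph models}}
The choice of rule remains an obstacle in current work. Sly and Yang \cite{SY} prove cutoff for the random walk using the urn representation of $\rS$. Dey and Terlov \cite{DT} find limit laws for triangle counts, and leave the case of simultaneous attachment as an open question. We do not address these two problems here.

\subsubsection*{\textbf{Method}}
Rule $\rS$ differs from $\rM$ mainly by a slight excess of repeated choices within a step. We move each excess choice to a random slot of its window. This leaves the sizes at the end of the window unchanged, so there is no discrepancy for the reinforcement to amplify. It also hides the repetition among the much more frequent coincidences between different steps. The remaining difference is measured in Hellinger distance and summed by the Kakutani-type theorem of Kabanov, Liptser and Shiryaev. Removing multiple edges by switchings is a classical idea for the configuration model, and Janson \cite{Jan} proved in that setting that it gives asymptotically the right law.

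\subsubsection*{\textbf{Limitations}}
Absolute continuity does not transport moments or rates of convergence. We do not treat unbounded $m_s$ or superlinear $f$. For $\rD$ with $\tau\le5/2$ we prove only the negative result, and we do not know when the limits of the rescaled degrees, taken alone, have equivalent laws.

\subsection{Organization of the paper}
Section~\ref{sec:switch} constructs the coupling and proves Theorem~\ref{thm:switch}. Theorems~\ref{thm:dich} and~\ref{thm:limits} are proved in Section~\ref{sec:dich}, Theorem~\ref{thm:distinct} in Section~\ref{sec:distinct}, and Theorem~\ref{thm:diam} in Section~\ref{sec:diam}. The Appendix states two results that we quote.

\subsection{Notation and conventions}
The constants $c,C\in(0,\infty)$ depend only on the model and may change from line to line. By \eqref{A1}, $c\le f(d)\le Cd$, so the total weight at time $t$ lies in $[ct,Ct]$, and $N_t\le Ct$. We write $\mathcal F_t$ for the past up to time $t$. For measures on a finite set,
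\[
H^2(\mu,\nu)=\sum_y\big(\sqrt{\mu(y)}-\sqrt{\nu(y)}\big)^2,
\]
and $H$ is a metric. The notation $K_n=O_\P(\kappa_n)$ means that $K_n/\kappa_n$ is tight. Almost sure statements, statements holding with high probability and tightness are all preserved on passing to an absolutely continuous probability measure. We use this without comment.

\section{Coupling by switchings}\label{sec:switch}

This section contains the main estimate of the paper. We state it, deduce Theorem~\ref{thm:switch}, and then prove it.

\subsection{Defects and their repair}
Fix a target rule $\rQ\in\{\rM,\rD\}$ and an interval $(t,t+L]$ with $1\le L\le\sqrt t$, which we again call a window. We condition on an arbitrary possible value of $d_t$. The window has $J\le RL$ slots. The labels chosen in them are the \emph{letters} of its \emph{word}. Let $P$ and $Q$ be the laws of the word under $\rS$ and $\rQ$.

A block is \emph{old} if it is present at time $t$, and \emph{new} otherwise. Let $\mathcal O$ be the set of words whose letters are all old. Put $w_v=f(d_t^{(v)})$ for old blocks. For a new block, let $w_v$ be the value of $f$ at its initial size.

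For a word $y$ and a slot $i$, let $W_i$ be the weight of block $y_i$ and $Z_i$ the total weight, just before slot $i$, under $\rS$. Define $W_i'$ and $Z_i'$ in the same way under $\rQ$. By monotonicity of $f$, we have $W_i'\le W_i$ and $Z_i'\le Z_i$.

\begin{definition}\label{def:repair}
Sample $Y$ from $P$. Given $Y$, declare each slot $i$ \emph{defective} with probability $1-W_i'/W_i$, independently. If exactly one slot is defective and $Y\in\mathcal O$, \emph{repair} the window: exchange the letter in that slot with the letter in a uniformly chosen slot, called the \emph{partner}. Otherwise change nothing. Let $\hat Y$ be the resulting word and $\hat P$ its law.
\end{definition}

A defective slot always repeats a letter chosen earlier in the same step. Put $e_v=1$ if $\rQ=\rM$, and $e_v=w_v$ if $\rQ=\rD$. With sums over the old blocks, define
\[
A=\frac1{t^2}\sum_ve_v^2,\qquad \Gamma=\frac1{t^2}\sum_vw_ve_v,\qquad \Xi=\frac1{t^3}\sum_vw_ve_v^2 .
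\]

\begin{proposition}\label{prop:window}
We have $Q\ll\hat P$ and
\[
H^2(\hat P,Q)\le C\Big(A+L\,\Xi+L^2\Gamma^2+\frac{L^4}{t^2}\Big).
\]
In particular, for $\rQ=\rM$,
\begin{equation}\label{eq:windowM}
H^2(\hat P,Q)\le C(N_t+L^4)/t^2 .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:switch}]
Sample $Y$ from $\rS$ and apply Definition~\ref{def:repair}, with target $\rM$, in each of the windows \eqref{eq:windows}. Call the joint law $\P$. Repairs do not change the vectors $d_{t_k}$. Hence the conditional law of the word of $\hat Y$ in the $k$-th window, given its earlier words, is the law $\hat P$ associated with $d_{t_k}$.

Every finite history has positive probability under $\rM$, so the initial segments of $\hat Y$ have the same support as under $\rM$. With $L_k=t_{k+1}-t_k$, the sum of the bounds \eqref{eq:windowM} is at most
\[
C\sum_k\Big(\frac1{t_k}+\frac{L_k^4}{t_k^2}\Big)\le C\sum_t\big(t^{-1-a}+t^{3a-2}\big)<\infty .
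\]
By Theorem~\ref{thm:KLS}, applied in both directions, the law of $\hat Y$ is equivalent to $\rM$. Let $\varrho$ be the density of $\rM$ with respect to this law, and set
\begin{equation}\label{eq:tilt}
d\tilde\P=\varrho(\hat Y)\,d\P .
\end{equation}
Then $\tilde\P$ is equivalent to $\P$, and (1) and (2) hold under $\tilde\P$. Under $\P$, a slot $i$ of step $s$ is defective with conditional probability $(Z_i-Z_i')/Z_i\le C/s$. So the expected number of defects is $O(\log n)$ in the windows starting before $n$, and $O(n^{a-1})$ in the window containing $n$. This gives (3).
\end{proof}

\subsection{The estimate for one window: Proof of Proposition~\ref{prop:window}}
We first show that, up to a constant, a few letters can be treated as independent.

\begin{lemma}\label{lem:moment}
Under each of the three rules, for $r\le4$, distinct slots $i_1,\dots,i_r$ of the window, and blocks $v_1,\dots,v_r$ that need not be distinct,
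\[
\P(Y_{i_1}=v_1,\dots,Y_{i_r}=v_r)\le C\prod_{l=1}^r\frac{w_{v_l}}t .
\]
\end{lemma}

\begin{proof}
Let $U_v(i)$ be the weight of $v$ after adding to it all entries received before slot $i$. At the first slot we take $U_v=w_v$. Under each rule, slot $i$ chooses $v$ with conditional probability at most $CU_v(i)/t$. For $\rD$ this holds because at least $t-m+1$ vertices are available. Put
\[
\Pi_i=\prod_{l:\,i_l<i}\one\{Y_{i_l}=v_l\}\prod_{l:\,i_l\ge i}\frac{U_{v_l}(i)}t .
\]
Choosing $v$ multiplies $U_v$ by at most $1+C/U_v$. So at a slot outside $\{i_1,\dots,i_r\}$ the conditional expectation of $\Pi$ grows by a factor of at most $1+C/t$. At each of the $r$ listed slots it grows by a factor of at most $C$. There are at most $Rt$ slots, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:window}]
For a pair $I=\{i,i'\}$ of distinct slots, let
\[
\chi_I=\frac{e_{Y_i}}{w_{Y_i}}\one\{Y_i=Y_{i'}\}.
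\]
There are at most $RL$ new blocks, and their weights are bounded. By \eqref{A2}, including them in the sums changes $\Gamma$ and $\Xi$ by at most a constant factor. Lemma~\ref{lem:moment} therefore gives
\begin{equation}\label{eq:chi}
\E_P[\chi_I^2;\mathcal O]\le CA,\qquad
\E_P[\chi_I\chi_{I'}]\le\begin{cases}C\,\Xi&\text{if }|I\cap I'|=1,\\ C\,\Gamma^2&\text{if }I\cap I'=\emptyset.\end{cases}
\end{equation}
Call a pair \emph{simultaneous} if its slots belong to the same step. There are at most $RJ$ such pairs. Let $\mathcal I_j$ be the set of simultaneous pairs whose later slot is $j$. Then
\begin{equation}\label{eq:defect}
1-\frac{W_j'}{W_j}\le C\sum_{I\in\mathcal I_j}\chi_I .
\end{equation}
For $\rD$ this is clear. For $\rM$ it follows from $W_j-W_j'\le C$ and $W_j\ge w_{Y_j}$.

Write $\hat P=\mu_0+\mu_1+\mu_2$, according to whether the window has no defect, is repaired, or has a defect and is not repaired. Since $(\sqrt{x+z}-\sqrt x)^2\le z$,
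\begin{equation}\label{eq:split}
H(\hat P,Q)\le H(\mu_0,Q)+|\mu_2|^{1/2}+H(\mu_0+\mu_1,\mu_0),
\end{equation}
where $|\mu_2|$ is the total mass. We bound the three terms in turn.

\smallskip
\noindent\emph{Step 1: no defect.} We have
\begin{equation}\label{eq:rho}
\mu_0(y)=\prod_i\frac{W_i'}{Z_i}=\rho(y)Q(y),\qquad \rho=\prod_i\frac{Z_i'}{Z_i}\in(0,1].
\end{equation}
This proves $Q\ll\hat P$. For $\rM$ we have $Z_i-Z_i'\le C$, so $1-\rho\le CL/t$. For $\rD$, the difference $Z_i-Z_i'$ is the current weight of the blocks already chosen in the step, and the current weight of $v$ is at most $w_v+CL$. In both cases,
\[
1-\rho\le\sum_i\frac{Z_i-Z_i'}{Z_i}\le\frac Ct\Big(\sum_ie_{y_i}+L^2\Big).
\]
Lemma~\ref{lem:moment}, applied under $Q$, gives
\[
H^2(\mu_0,Q)\le\E_Q[(1-\rho)^2]\le C\big(L\,\Xi+L^2\Gamma^2+L^4/t^2\big).
\]

\smallskip
\noindent\emph{Step 2: defects that are not repaired.} In this case there are two defects, or a defect and a new letter. The sets $\mathcal I_j$ are disjoint, and each simultaneous pair meets at most $C$ others. By \eqref{eq:chi} and \eqref{eq:defect}, two defects occur with probability at most $C(L\,\Xi+L^2\Gamma^2)$.

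For the second possibility, sum over a simultaneous pair $I$, a slot $l$ and a new block $v$. Each ranges over at most $CL$ values. By Lemma~\ref{lem:moment}, $\E_P[\chi_I;Y_l=v]$ is at most $C\Gamma/t$ if $l\notin I$, and at most $C/t^2$ if $l\in I$. Since $L^3\Gamma/t\le L^2\Gamma^2+L^4/t^2$, we obtain
\[
|\mu_2|\le C\big(L\,\Xi+L^2\Gamma^2+L^4/t^2\big).
\]

\smallskip
\noindent\emph{Step 3: repaired windows.} The measure $\mu_1$ is supported on $\mathcal O$. If $y\in\mathcal O$ contains each letter $v$ exactly $k_v$ times, then
\[
P(y)=\prod_v\prod_{l=0}^{k_v-1}f(d_t^{(v)}+l)\Big/\prod_iZ_i .
\]
The numerator does not depend on the order of the letters. Every $Z_i$ exceeds the total weight at time $t$ by at most $CL$. So permuting the letters changes $P(y)$ by a factor of at most $(1+CL/t)^J\le C$.

Let $\sigma_{jj'}$ be the transposition of slots $j$ and $j'$. Summing over the defective slot $j$ and its partner $j'$, and using \eqref{eq:defect},
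\[
\mu_1(y)\le\frac CJ\,P(y)\sum_{j,j'}\sum_{I\in\mathcal I_j}\chi_{\sigma_{jj'}I}(y).
\]
For $I=\{i,j\}$, the pair $\sigma_{jj'}I$ equals $I$ if $j'=i$, and $\{i,j'\}$ otherwise. Hence each pair arises from at most $2R+1$ triples $(j,j',I)$, and
\begin{equation}\label{eq:V}
V:=\frac{\mu_1}P\le\frac CJ\,\one_{\mathcal O}\sum_I\chi_I ,
\end{equation}
where the sum is over all pairs.

Let $q=1-\mu_0/P$ be the conditional probability of at least one defect, given the word. By \eqref{eq:defect}, $q\le C\sum_{I\text{ simultaneous}}\chi_I$. The quantity $(\sqrt{\mu_0+\mu_1}-\sqrt{\mu_0})^2$ is at most $\mu_1^2/(4\mu_0)\le PV^2$ where $q\le1/2$, and at most $\mu_1\le2PVq$ elsewhere. Therefore
\begin{equation}\label{eq:Vq}
H^2(\mu_0+\mu_1,\mu_0)\le\E_P[V^2]+2\,\E_P[Vq].
\end{equation}
Sorting pairs of pairs by the size of their intersection, \eqref{eq:chi} gives
\[
\E_P[V^2]\le\frac C{J^2}\big(J^2A+J^3\Xi+J^4\Gamma^2\big),\qquad
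\E_P[Vq]\le\frac CJ\big(JA+J^2\Xi+J^3\Gamma^2\big).
\]
Both are at most $C(A+L\,\Xi+L^2\Gamma^2)$. Inserting the three steps in \eqref{eq:split} proves the main bound. For $\rM$ we have $A=N_t/t^2$, $\Gamma\le C/t$ and $\Xi\le C/t^2$, which gives \eqref{eq:windowM}.
\end{proof}

\section{Equivalence and singularity}\label{sec:dich}

\subsection{The criterion}
The first half of Theorem~\ref{thm:dich} follows from Proposition~\ref{prop:window}. For the second half we need a matching lower bound.

\begin{proposition}\label{prop:lower}
Assume \eqref{eq:strict}. Let $L\le t^{1/4}$, and let $\theta$ be the average of $\binom{m_s}2$ over $t<s\le t+L$. Given any possible $d_t$, the squared Hellinger distance between the laws of $d_{t+L}$ under $\rS$ and $\rM$ is at least $c\,\theta^2N_t/t^2-CL^2/t^2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
(1) Add to $(t_k)$ the times $s_0=t_0$, $s_{j+1}=s_j+\lfloor s_j^{1/4}\rfloor$. Since $\sum_j1/s_j<\infty$, the hypothesis still holds, and it suffices to prove equivalence along the enlarged sequence. So we may assume $L_k=t_{k+1}-t_k\le t_k^{1/4}$. Then
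\[
\sum_kL_k^4/t_k^2\le C\sum_tt^{-5/4}<\infty .
\]
As in the proof of Theorem~\ref{thm:switch}, the bound \eqref{eq:windowM} and Theorem~\ref{thm:KLS} show that the history repaired in these windows has a law equivalent to $\rM$. Its sizes at the times $t_k$ are those of the single-entry process.

(2) At most $2^{3j/4}+1$ indices $k$ satisfy $t_k\in[2^j,2^{j+1})$ and $L_k>t_k^{1/4}$. So the indices with $L_k>t_k^{1/4}$ contribute a finite amount to $\sum_k\theta_k^2N_{t_k}/t_k^2$. The sum of $L_k^2/t_k^2$ over the other indices is finite. By Proposition~\ref{prop:lower}, the conditional squared Hellinger distances have infinite sum along every trajectory. Theorem~\ref{thm:KLS} gives singularity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We use the notation of Section~\ref{sec:switch} with $\rQ=\rM$. Let $k_v=d^{(v)}_{t+L}-d^{(v)}_t$ and
\[
F=\sum_{v\text{ old}}\frac{k_v(k_v-1)}{w_v},
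\]
which is a function of $d_{t+L}$. By Lemma~\ref{lem:moment}, under both $P$ and $Q$,
\begin{equation}\label{eq:F}
\E[F]\le CL^2/t,\qquad \E[F^2]\le C(L^2N_t+L^4)/t^2 .
\end{equation}
By \eqref{eq:rho} and the bound $1-\rho\le CL/t$,
\[
\E_P[F]-\E_Q[F]\ge\E_P[F;\text{ there is a defect}]-CL^3/t^2 .
\]

Call an old block \emph{light} if $w_v\le c_0t/L$, where $c_0$ is a small constant. All but at most $CL$ old blocks are light. For a light block $v$ and a simultaneous pair $i<j$, consider the event that $i$ and $j$ are the first two slots of the window with letter $v$, and that $j$ is defective. Slot $i$ chooses $v$ with conditional probability at least $cw_v/t$. Slot $j$ chooses $v$ and is defective with conditional probability at least $c(f(d_t^{(v)}+1)-f(d_t^{(v)}))/t$. Each other slot before $j$ avoids $v$ with conditional probability at least $1-Cw_v/t$, and the product of these factors is at least $1/2$ if $c_0$ is small.

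For fixed $v$ these events are disjoint. On each of them, the term of $v$ in $F$ is at least $2/w_v$. There are $\theta L$ simultaneous pairs, and $\theta\le R^2$. Summing and using \eqref{eq:strict}, we get
\[
\E_P[F]-\E_Q[F]\ge c\,\theta LN_t/t^2-CL^3/t^2 .
\]

By Cauchy--Schwarz, the squared Hellinger distance in question is at least
\[
\frac{(\E_P[F]-\E_Q[F])^2}{2\E_P[F^2]+2\E_Q[F^2]} .
\]
If $\theta N_t\ge C_1L^2$ for a large enough constant $C_1$, then $N_t\ge L^2$, and by \eqref{eq:F} this ratio is at least $c\,\theta^2N_t/t^2$. Otherwise $\theta^2N_t/t^2\le CL^2/t^2$, and there is nothing to prove.
\end{proof}

\begin{remark}\label{rem:random}
In the process of \cite{ARV}, suppose that $\liminf_s\P(m_s\ge2)>0$. Then $\theta_k$ is bounded and independent of the schedule up to time $t_k$, and $\E[\theta_k^2]\ge c$ for large $k$. By the conditional Borel--Cantelli lemma, the two series in Theorem~\ref{thm:dich} almost surely converge or diverge together.
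\end{remark}

\subsection{The limits of the multiple-entry process}

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
Fix a schedule for which infinitely many blocks are created and the limits $\xi^{(v)}$ almost surely exist in $(0,\infty)$. Almost every schedule qualifies. Take $t_k=(k+1)^2$ in Theorem~\ref{thm:dich}(1). Along these times the limits exist and are positive under $\rS$ as well, and the two laws of $(\xi^{(v)})_{v\ge1}$ are equivalent. So it suffices to prove the first two assertions under $\rS$.

We use the nested urns of \cite{BBCS,BO}. For $v\ge2$, take independent two-color P\'olya urns with initial compositions $(1,b_v)$. To fill a slot when there are $N$ blocks, draw from urns $N,N-1,\dots,2$ until the first color appears, and choose the corresponding block. If it never appears, choose block $1$. Urn $v$ always contains the size of block $v$ and the total size of the earlier blocks, so this is rule $\rS$. Each urn is used infinitely often, because every size tends to infinity. Hence the $\psi_v$ are independent with laws $\mathrm{Beta}(1,b_v)$.

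The sum $T=\xi^{(1)}+\dots+\xi^{(k+1)}$ depends only on the urns with index larger than $k+1$. With $\psi_1=1$,
\[
\xi^{(v)}=T\,\psi_v\prod_{v<u\le k+1}(1-\psi_u),\qquad v\le k .
\]
Given $T>0$, this is a diffeomorphic image of $(\psi_2,\dots,\psi_{k+1})$, so it has a density. In particular, the $\xi^{(v)}$ are almost surely distinct.

For the last assertion we return to the process of \cite{ARV}. Section~2 of that paper shows that, for a deterministic sequence $\phi_t\sim bt^\beta$ with $b>0$, the process $d_t^{(v)}/\phi_t$ is a submartingale. It converges in every $L^p$, and for integers $p\ge2$ its limit has $p$-th moment $O(v^{-\beta p})$. Taking $p>1/\beta$ in Doob's inequality gives
\[
\sum_v\E\Big[\sup_t\big(d_t^{(v)}/t^\beta\big)^p\Big]<\infty .
\]
So almost surely $\xi^{(v)}\to0$, and $d_t^{(v)}/t^\beta\to\xi^{(v)}$ uniformly in $v$. The rescaled lead therefore converges to the difference between the two largest $\xi^{(v)}$, which is positive.
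\end{proof}

\section{Distinct entries}\label{sec:distinct}

In this section we use the graph schedule, with $f(d)=d+\delta$, or with $f(d)=o(d)$ and $\beta=0$. The behavior of $\rD$ is governed by
\[
\Sigma_t=\sum_{v\le t}f(d_t^{(v)})^2 .
\]

\begin{lemma}\label{lem:squares}
Under each of the three rules, $\E[\Sigma_t]\le Ct^{2\beta}\sum_{s\le t}s^{-2\beta}$. For every $b>\max(1,2\beta)$, almost surely $\Sigma_t\le t^b$ for all large $t$.
\end{lemma}

\begin{proof}
Let $f(d)=d+\delta$. The total weight at time $t$ is a deterministic number $z_t=(2m+\delta)t+O(1)$. Each slot increases the sum of squares by $2W+1$, where $W$ is the current weight of the chosen vertex. We claim that
\[
\E[W\mid\mathcal F_t]\le\Sigma_t/z_t+C
\]
for every slot of step $t+1$. For $\rS$ and $\rM$ this is immediate, since the weights change by at most $m$ during the step and are at most $Ct$.

For $\rD$, it suffices to see that the mean weight does not increase from one slot to the next (a simple case of the comparison in \cite{BPS}). Let $z$ be the total available weight, and let $u,v$ be available vertices with $w_u\ge w_v$. The next two slots choose $(u,v)$ with probability $w_uw_v/(z(z-w_u))$. This is at least the probability of $(v,u)$, as required.

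Hence $\E[\Sigma_{t+1}]\le(1+2m/z_t)\E[\Sigma_t]+C$, and iteration gives the first bound.

Now let $f(d)=o(d)$, and put $\Sigma_t'=\sum_v(d_t^{(v)})^2$. Each slot chooses $v$ with probability at most $Cf(d_t^{(v)})/t$, and $f(d)\le\varepsilon d+C_\varepsilon$. Taking $\varepsilon$ small gives $\E[\Sigma'_{t+1}]\le(1+\frac1{2t})\E[\Sigma_t']+C$. So $\E[\Sigma_t]\le C\,\E[\Sigma_t']\le Ct$.

The almost sure bound follows from Markov's inequality and the Borel--Cantelli lemma along powers of two, since $\Sigma_t$ is non-decreasing.
\end{proof}

\subsection{Above the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:distinct}(1)]
Apply Definition~\ref{def:repair} with target $\rD$ in the windows \eqref{eq:windows}. Here $A=\Gamma=\Sigma_t/t^2$ and $\Xi\le\Gamma^{3/2}$. Choose $b$ with $\max(1,2\beta)<b<1+a$. By Lemma~\ref{lem:squares}, $\rD$-almost surely $\Gamma\le t^{b-2}$ for large $t$. So, apart from finitely many terms, the sum of the bounds of Proposition~\ref{prop:window} is at most
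\[
C\sum_t\big(t^{b-2-a}+t^{3(b-2)/2}+t^{a+2b-4}+t^{3a-2}\big).
\]
Since $b<1+a<4/3$, all four exponents are less than $-1$. By Theorem~\ref{thm:KLS}, $\rD$ is absolutely continuous with respect to the law of $\hat Y$. Define $\tilde\P\ll\P$ by \eqref{eq:tilt}, with $\varrho$ now the density of $\rD$.

By Lemma~\ref{lem:moment}, the expected number of defects at step $t+1$ under $\P$ is at most $C\,\E[\Sigma_t]/t^2$. By Lemma~\ref{lem:squares}, these numbers add up to $O(\kappa_n)$ over the windows starting before $n$. Over the window containing $n$ they add up to $O(n^{a+b-2})=o(1)$.
\end{proof}

\subsection{At and below the threshold}
Let $f(d)=d+\delta$ with $\beta\ge2/3$. Put
\[
p_t=\frac{f(d_t^{(1)})}{z_t},\qquad\gamma_t=\frac{\Sigma_t}{z_t^2},\qquad \phi_t=\prod_{s=t_0}^{t-1}\Big(1+\frac m{z_s}\Big)\asymp t^\beta,\qquad X_t=\frac{f(d_t^{(1)})}{\phi_t}.
\]
Under $\rD$, a vertex of large degree loses the entries that would have chosen it a second time. We show that this loss is not hidden by the fluctuations.

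\begin{lemma}\label{lem:drift}
Under $\rS$, the process $X_t$ is a martingale with a strictly positive limit. Under $\rD$,
\[
\alpha_t:=\E[X_{t+1}-X_t\mid\mathcal F_t]=\frac1{\phi_{t+1}}\Big(-\binom m2p_t^2+O(p_t\gamma_t)\Big).
\]
\end{lemma}

\begin{proof}
Under $\rS$, consider a slot with total weight $Z$, and let $W$ and $W^+$ be the weights of vertex $1$ before and after it. Then $\E[W^+]=W(1+1/Z)$. The product of these factors over step $t+1$ telescopes to $1+m/z_t$, so $X_t$ is a martingale. If $W>1$, we also have
\[
\E\Big[\frac1{W^+-1}\Big]=\frac{1-1/Z}{W-1}.
\]
The weight eventually exceeds $1$, because each step chooses vertex $1$ with probability at least $c/t$. From then on, the martingale convergence theorem shows that $t^\beta/(f(d_t^{(1)})-1)$ stays bounded. So the limit of $X_t$ is positive.

Under $\rD$, work given $\mathcal F_t$ and omit the index $t$. Let $x_j$ be the fraction of the total weight held by the vertices chosen in the first $j-1$ slots of the step. Then $1-x_j\ge c$ and $\E[x_j]\le C\gamma$. If vertex $1$ is still available, slot $j$ chooses it with probability $p/(1-x_j)=p(1+O(x_j))$. So the probability $q_j$ that slot $j$ chooses vertex $1$ satisfies
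\[
q_j=p\Big(1-\sum_{i<j}q_i\Big)+O(p\gamma).
\]
Since $p^2\le\gamma$, induction gives $q_j=p-(j-1)p^2+O(p\gamma)$. Finally, $\alpha_t=(\sum_jq_j-mp)/\phi_{t+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distinct}(2)]
Choose $b\in(2\beta,1+\beta)$. By Lemma~\ref{lem:squares}, almost surely $\gamma_t=O(t^{b-2})$. Under $\rD$ we have $\alpha_t\le CX_t\gamma_t/t$, so $X_t/\prod_{s<t}(1+C\gamma_s/s)$ is a non-negative supermartingale. Thus under both rules $X_t$ converges to a finite limit $\zeta$.

Let $\eta_t=X_{t+1}-\E[X_{t+1}\mid\mathcal F_t]$. Under both rules, $\E[\eta_t^2\mid\mathcal F_t]\le CX_tt^{-1-\beta}$. Choose a subsequence $(n_k)$ of $(t_k)$ with $n_{k+1}\ge2n_k$. For fixed $K$, put
\[
U_k=n_k^{\beta/2}\sum_{t\ge n_k}\eta_t\one\{X_t\le K\}.
\]
By orthogonality, $|\E[U_kU_l]|\le CK2^{-\beta|k-l|/2}$. So $j^{-2}\sum_{k\le j^2}U_k$ has second moment $O(j^{-2})$, and tends to zero almost surely. As $\sup_tX_t<\infty$, it follows that under both rules
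\begin{equation}\label{eq:noise}
\frac1{j^2}\sum_{k\le j^2}n_k^{\beta/2}\sum_{t\ge n_k}\eta_t\longrightarrow0\qquad\text{almost surely.}
\end{equation}

Consider the event
\[
E=\Big\{\zeta=\lim_kX_{n_k}\in(0,\infty)\ \text{ and }\ \frac1{j^2}\sum_{k\le j^2}n_k^{\beta/2}(\zeta-X_{n_k})\to0\Big\},
\]
which is determined by $(d^{(1)}_{t_k})_k$. By Lemma~\ref{lem:drift} and \eqref{eq:noise}, $\rS(E)=1$.

Under $\rD$, on $\{\zeta>0\}$ we have $p_t\asymp t^{\beta-1}$ and hence $\gamma_t=o(p_t)$. By Lemma~\ref{lem:drift}, there is a random $c'>0$ such that, for large $n$,
\[
n^{\beta/2}\sum_{t\ge n}\alpha_t\le-c'n^{3\beta/2-1}\le-c'.
\]
The last inequality is where $\beta\ge2/3$ is used. Since $\zeta-X_n=\sum_{t\ge n}(\alpha_t+\eta_t)$, this and \eqref{eq:noise} give $\rD(E)=0$.
\end{proof}

\section{The diameter}\label{sec:diam}

In this section we use the graph schedule with $f(d)=d$ and $G_{t_0}$ connected. We put $\lambda_n=\log n/\log\log n$.

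The rule $\rB$ of Bollob\'as and Riordan is rule $\rS$ with one more option. At slot $(s,j)$, the vertex $s$ itself may be chosen, with weight $j+\ell_s$. This creates a loop. Started from the empty graph, $\rB$ gives the graph of Theorem~\ref{thm:BR}. We first adapt that theorem and our coupling, and then compare distances.

\subsection{Initial graphs and loops}

\begin{lemma}\label{lem:initial}
Under $\rB$ started from $G_{t_0}$, for every $\varepsilon>0$, with high probability
\[
(1-\varepsilon)\lambda_n\le\dist_{G_n}(n-1,n)\le\diam(G_n)\le(1+\varepsilon)\lambda_n .
\]
\end{lemma}

\begin{proof}
Theorem~\ref{thm:BR} survives conditioning on an event of positive probability. So the claim holds for some connected initial multigraph on $\{1,\dots,t_0\}$. Replacing one connected initial graph by another, with the same later history, changes distances by at most $t_0$. It thus suffices to show that the later histories have equivalent laws.

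Along the same history, the two weights of a vertex differ by a constant if $v\le t_0$, and agree otherwise. Let $U_v$ denote the current weight under either one of the two laws. Bounding $H^2$ by the $\chi^2$-distance, the conditional laws at a slot of step $s$ satisfy
\[
H^2\le C\Big(\frac1{s^2}+\sum_{v\le t_0}\frac1{sU_v}\Big).
\]
The slot chooses $v$ with probability at least $cU_v/s$, and $U_v$ then increases by one. Hence the sum of $1/(sU_v)$ over all slots has expectation at most $C\sum_jj^{-2}$. Theorem~\ref{thm:KLS} completes the proof.
\end{proof}

Now let $P$ be the law of the word of a window under $\rB$, and define $W_i,Z_i$ using $\rB$. At a loop, $W_i'=0$, so loops are always defective. A loop counts as a new letter. For a step $s$, let $r_s$ be the number of later steps in its window.

We keep the repair of Definition~\ref{def:repair} and add a second kind. Suppose that the only defect is a loop at step $s$, that all other letters are old, and that $r_s\ge\sqrt L$. We then exchange the loop's letter with that of a partner chosen uniformly among the slots of those $r_s$ steps.

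\begin{lemma}\label{lem:loops}
With these definitions, Proposition~\ref{prop:window} holds after adding $C\sqrt L/t$ to the bounds. On words produced by the second kind of repair, $V\le C/\sqrt L$.
\end{lemma}

\begin{proof}
During its own step, vertex $s$ has weight at most $m+\ell_s$. So Lemma~\ref{lem:moment} and Step~1 are unchanged.

In Step~2, there are three more ways for a window to go unrepaired. A loop may occur together with another new letter, which has probability at most $CL^3/t^2$. It may occur together with a defect at an old letter, which has probability at most $CL^2\Gamma/t$. Or it may occur at a step with $r_s<\sqrt L$, which has probability at most $C\sqrt L/t$.

In Step~3, the words in $\mathcal O$ are treated as before. A word produced by the second kind of repair has exactly one new letter $s$, and it occurs at a step later than $s$. Such a word has at most $m$ preimages. Each has probability at most $C$ times its own, since the weight attached to the letter $s$ lies in $[1,m]$ in both. Hence $V\le C/r_s\le C/\sqrt L$ on these words. By Lemma~\ref{lem:moment}, their contributions to the two expectations in \eqref{eq:Vq} are at most
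\[
C\sum_{s:\,r_s\ge\sqrt L}\frac1{r_s^2}\cdot\frac{r_s}t\le\frac{C\sqrt L}t
\qquad\text{and}\qquad
C\sum_{s:\,r_s\ge\sqrt L}\frac1{r_s}\cdot\frac{r_s}t\cdot L\Gamma\le\frac{CL^2\Gamma}t .
\]
Finally, $L^2\Gamma/t\le L^2\Gamma^2+L^4/t^2$.
\end{proof}

Take $a=1/10$ in \eqref{eq:windows}. Let $\P$ be the joint law of $Y\sim\rB$ and its repair $\hat Y$ for the target $\rQ\in\{\rM,\rD\}$. The terms $\sqrt{L_k}/t_k$ are summable, and the proof of Lemma~\ref{lem:squares} applies to $\rB$ as it does to $\rS$. So the proofs of Theorems~\ref{thm:switch} and~\ref{thm:distinct}(1) give a measure $\tilde\P\ll\P$ of the form \eqref{eq:tilt} under which $\hat Y$ has law $\rQ$. As there, $K_n=O_\P(\log^2n)$, and with high probability the window containing $n$ is not repaired. Let $G_n$ and $\hat G_n$ be the graphs of $Y$ and $\hat Y$.

\subsection{Comparison of distances}

\begin{proof}[Proof of Theorem~\ref{thm:diam}, upper bound]
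We work under $\P$, on the event that the window containing $n$ is not repaired. A defective edge is a loop, or is parallel to another edge. So a repair can destroy an adjacency only at the partner edge $\{s',u\}$. If the defective edge is $\{s,v\}$, the repaired graph then contains the path $s',v,s,u$. If it is a loop at $s$, the repaired graph contains $s',s,u$. Thus a path in $G_n$ containing $r$ partner edges yields a path in $\hat G_n$ that is longer by at most $2r$.

Let $T=\exp((\log n)^{1/3})$. The windows starting before $T$ contain $K_{\lceil T\rceil}=O_\P((\log n)^{2/3})$ partners. Condition on $Y$ and the defects, and fix a shortest path in $G_n$ for each pair of vertices. By Lemma~\ref{lem:initial}, we may assume that each of these paths has at most $\log n$ edges.

The partners in the later windows are conditionally independent, and each is uniform on at least $cT^{1/20}$ slots. So a given path contains $r$ or more of them with probability at most $(CT^{-1/20}\log n)^r$. For $r=\lceil(\log n)^{3/4}\rceil$ this is $o(n^{-2})$. A union bound gives, with high probability,
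\[
\diam(\hat G_n)\le\diam(G_n)+2r+2K_{\lceil T\rceil}\le(1+2\varepsilon)\lambda_n .
\]
The same then holds under $\tilde\P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diam}, lower bound]
Here we show that the repaired windows cannot be located from $\hat Y$. Call a window \emph{tame} if at most one pair of its slots carries equal letters. Repairs do not affect this property. By Lemma~\ref{lem:moment}, a window starting at $t$ fails to be tame with conditional probability at most $CL^4(\Sigma_t/t^2)^{3/2}$. By Lemma~\ref{lem:squares} with $b=1.01$, this is almost surely $O(t^{-1.08})$. So almost surely all but finitely many windows are tame.

Let $y$ be a tame word with $Q(y)>0$. Then $\mu_0(y)\ge P(y)/2$, since $W_i'/W_i=1$ at all slots but at most one, where it is at least $1/2$. By \eqref{eq:V} and Lemma~\ref{lem:loops}, $\mu_1(y)\le CP(y)/\sqrt L$.

The transition from one window to the next depends only on the vectors $d_{t_k}$, which are functions of $\hat Y$. Hence, given all of $\hat Y$, a window with this word was repaired with probability
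\begin{equation}\label{eq:posterior}
\mu_1(y)/\hat P(y)\le C/\sqrt L .
\end{equation}
The conditional law given $\hat Y$ is the same under $\P$ and $\tilde\P$, and we now work under $\tilde\P$.

Let $T=\lceil(\log n)^{40}\rceil$. Choose a shortest path from $n-1$ to $n$ in $\hat G_n$, as a function of $\hat Y$. With high probability it has at most $\log n$ edges, and all windows starting after $T$ are tame. By \eqref{eq:posterior}, the probability that one of its edges belongs to a repaired window starting after $T$ is at most $CT^{-1/20}\log n+o(1)=o(1)$.

If the path visits $\{1,\dots,2T\}$, replace the part between its first and last visits by a shortest path in $G_{2T}$. Each remaining edge was created after step $2T$, so with high probability they all belong to $G_n$. Therefore, with high probability,
\[
\dist_{G_n}(n-1,n)\le\diam(\hat G_n)+\diam(G_{2T}).
\]
By Lemma~\ref{lem:initial}, with high probability the left side is at least $(1-\varepsilon)\lambda_n$, and $\diam(G_{2T})=O(\log\log n)$. This proves the lower bound.
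\end{proof}

\appendix
\section{Appendix}

\subsection{A dichotomy for dependent sequences}

\begin{theorem}[Kabanov--Liptser--Shiryaev; see {\cite[Chapter VII, \S6]{Sh}}]\label{thm:KLS}
Let $P$ and $Q$ be laws of a sequence $(X_k)_{k\ge1}$, in which each $X_k$ takes finitely many values. Suppose that every initial segment with positive $Q$-probability has positive $P$-probability. Let $h_k$ be the squared Hellinger distance between the two conditional laws of $X_{k+1}$ given $X_1,\dots,X_k$. If $\sum_kh_k<\infty$ holds $Q$-almost surely, then $Q\ll P$. If $\sum_kh_k=\infty$ holds $Q$-almost surely, then $Q\perp P$.
\end{theorem}

\subsection{Distances in the Bollob\'as--Riordan graph}

\begin{theorem}[Bollob\'as--Riordan \cite{BR}]\label{thm:BR}
Let $m\ge2$ and $\varepsilon>0$, and let $G_n$ be generated by rule $\rB$ from the empty graph. With high probability, $G_n$ is connected, its diameter is at most $(1+\varepsilon)\lambda_n$, and the distance between $n-1$ and $n$ is at least $(1-\varepsilon)\lambda_n$.
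\end{theorem}

The last assertion comes from the proof of the lower bound in \cite{BR}. It is shown there that a given path $v_0,\dots,v_l$ is present with probability at most $C^l\prod_i(v_{i-1}v_i)^{-1/2}$. So the expected number of paths of length $l$ from $n-1$ to $n$ is at most $(C\log n)^l/n$.

\end{document}
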